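\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ep}{\mathcal E_{\rm per}}
\newcommand{\sP}{\mathsf P}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\tO}{\widetilde O}
\newcommand{\tX}{\widetilde X}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\avg}{avg}
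\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal rate in the invariance principle for Mott hopping]
{The optimal rate in the quenched invariance principle for Mott variable range hopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random walk on a marked Poisson process in $\R^d$, $d\ge2$, whose jump rates are of order $\exp(-|x-y|^\alpha)$. Caputo, Faggionato and Prescott showed that its scaling limit is Brownian in almost every environment. For every $\alpha>0$ and every density we determine, up to a power of $\log t$, how closely the walk can be coupled with that Brownian motion until time $t$. Let $\gamma$ be the mean number of points in a unit ball. The optimal error is $\exp\{\frac12(\gamma^{-1}\log t)^{1/d}\}$ for Mott hopping ($\alpha=1$), it is $t^{1/(2+2\gamma)}$ for $\alpha=d$, and it is $t^{1/2-o(1)}$ for $\alpha>d$. We also show that the quenched local limit theorem holds exactly when $\alpha<d$, or $\alpha=d$ and $\gamma>d/2$.
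\end{abstract}

\maketitle

\section{Introduction and results}

Mott variable range hopping describes an electron that tunnels between the impurities of a disordered solid. In dimension $d\ge2$ the corresponding walk satisfies an invariance principle, proved in annealed form in \cite{FSS} and in quenched form by Caputo, Faggionato and Prescott \cite{CFP}. These proofs rest on ergodic theorems and give no rate. Here we find the rate for Poisson impurities.

\subsection{The model}
Let $\xi$ be a Poisson process of density $\rho>0$ in $\R^d$, $d\ge2$, with i.i.d.\ energy marks $\mathsf e_x\in[-1,1]$ of arbitrary law. The marked process $\omega$ has law $\PP$ and Palm distribution $\PP_0$. We write $\gamma=\rho\,|B(0,1)|$, where $B(x,r)$ is the closed Euclidean ball. As in \cite{CFP}, the conductances are $c_{xy}=\mathsf r(y-x)e^{-\mathsf u(\mathsf e_x,\mathsf e_y)}$, with $\mathsf r$ even and $\mathsf u$ bounded and symmetric, and for some $\alpha>0$, $a\ge b>0$, $c_0\ge1$,
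\begin{equation}\label{rates}
c_0^{-1}e^{-a|x-y|^\alpha}\le c_{xy}\le c_0\,e^{-b|x-y|^\alpha},\qquad x,y\in\xi .
\end{equation}
The basic example is $\mathsf r(x)=e^{-|x|^\alpha}$, for which $a=b=1$. Mott hopping at any fixed temperature is of this form, with $\alpha=1$.

Put $w(x)=\sum_{y\in\xi}c_{xy}$, including the term $y=x$. The discrete--time walk (DTRW) has transition probabilities $c_{xy}/w(x)$, and we set $X_t=X_{\lfloor t\rfloor}$. The continuous--time walk (CTRW) has jump rates $c_{xy}$. Either walk is denoted by $X$, and its law from $x$ by $P_{x,\omega}$. The reversible measure is $m=w$ for the DTRW and $m=1$ for the CTRW. Its density is $\bar m=\rho\,\EE_0m(0)$.

\subsection{Rate in the invariance principle}
By \cite[Theorem 1.2 and Corollary 1.3]{CFP}, each of the two walks has a deterministic positive definite matrix $D$ such that, for $\PP$--a.a.\ $\omega$ and all $x\in\xi$, the process $\e X_{\cdot/\e^2}$ converges in law to a Brownian motion with covariance matrix $D$. For $t>1$ define $R_t>0$ and $\tau_t$ by
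\begin{equation}\label{tau}
aR_t^\alpha+\gamma R_t^d=\log t,\qquad \tau_t=e^{aR_t^\alpha}=t\,e^{-\gamma R_t^d}.
\end{equation}
Both $\tau_t$ and $t/\tau_t$ increase, and they do so faster than any power of $\log t$.

\begin{theorem}\label{main}
Let $d\ge2$, $\alpha>0$ and $\rho>0$. There is a constant $C$ such that the following holds for both walks, for $\PP$--a.a.\ $\omega$ and every $x\in\xi$. Let $W$ be a Brownian motion from $x$ with covariance matrix $D$.
\begin{enumerate}[(i)]
\item There is a coupling of $P_{x,\omega}$ with $W$ such that, almost surely, for all large $t$,
\[
\sup_{s\le t}|X_s-W_s|\le(\log t)^C\,\tau_t^{1/2}.
\]
\item Under every coupling, almost surely, for all large $t$,
\[
\sup_{s\le t}|X_s-W_s|\ge(\log t)^{-C}\,\tau_t^{b/(2a)}.
\]
\end{enumerate}
In particular, if $a=b$ the optimal error is $\tau_t^{1/2}(\log t)^{O(1)}$.
\end{theorem}

For $\mathsf r(x)=e^{-|x|^\alpha}$, solving \eqref{tau} gives three regimes:
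\[
\tau_t^{1/2}=\begin{cases}
\exp\{(\frac12+o(1))(\gamma^{-1}\log t)^{\alpha/d}\}&\text{if }\alpha<d,\\[2pt]
t^{1/(2+2\gamma)}&\text{if }\alpha=d,\\[2pt]
\sqrt t\,\exp\{-(\frac\gamma2+o(1))(\log t)^{d/\alpha}\}&\text{if }\alpha>d.
\end{cases}
\]
When $\alpha\le d/2$, and so for Mott hopping, dropping the $o(1)$ changes the first line by a bounded factor only. In all regimes the error is $o(\sqrt t/\log t)$, so the laws of the iterated logarithm of Strassen and Chung pass from $W$ to $X$.

We also obtain the speed of the weak convergence in \cite{CFP}. Let
\[
\mathsf d_t(x,\omega)=\inf E\Big[1\wedge t^{-1/2}\sup_{s\le t}|X_s-W_s|\Big],
\]
the infimum being over all couplings. This is the Kantorovich distance between the laws of the two rescaled paths on $[0,1]$.

\begin{corollary}\label{kant}
For $\PP$--a.a.\ $\omega$, every $x\in\xi$ and all large $t$,
\[
(\log t)^{-C}\,t^{-1/2}\tau_t^{b/(2a)}\le \mathsf d_t(x,\omega)\le(\log t)^C\,t^{-1/2}\tau_t^{1/2}.
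\]
\end{corollary}

The local form of the invariance principle has a phase transition, which we locate exactly. Let $g^D_t$ be the centered Gaussian density with covariance $tD$, and set
\[
\Delta_t(x,\omega)=t^{d/2}\sup_{y\in\xi}\Big|\frac{\bar m}{m(y)}P_{x,\omega}(X_t=y)-g^D_t(y-x)\Big|,
\qquad \tau_t^*=\exp\Big\{a\Big(\frac{d\log t}{2\gamma}\Big)^{\alpha/d}\Big\}.
\]

\begin{theorem}\label{local}
Suppose $a=b$. For both walks, for $\PP$--a.a.\ $\omega$ and every $x\in\xi$, one has $\Delta_t(x,\omega)\to0$ if and only if
\begin{equation}\label{crit}
\alpha<d,\qquad\text{or}\qquad\alpha=d\ \text{ and }\ \gamma>ad/2 .
\end{equation}
Under \eqref{crit}, $\Delta_t(x,\omega)\le(\log t)^C(\tau_t^*/t)^{1/2}$ for all large $t$.
\end{theorem}

The diluted lattice is discussed in Appendix \ref{lattice}. We do not determine the power of the logarithm. Our proof uses independence, and we make no claim for the general ergodic point processes of \cite{CFP}.

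\subsection{Background and discussion}
Formula \eqref{tau} has a simple meaning when $a=b$. Points with no neighbor within distance $R$ have density of order $e^{-\gamma R^d}$, and they hold the walk for a time of about $e^{aR^\alpha}$. By reversibility they are entered at a rate of about $e^{-aR^\alpha-\gamma R^d}$. So $\tau_t$ is the depth of the deepest trap visited before time $t$, and while the walk sits there a Brownian path moves by $\tau_t^{1/2}$. Part (i) of Theorem \ref{main} says that nothing else in the environment causes a larger error. Similarly, $\tau_t^*$ is the depth of the deepest trap within distance $\sqrt t$. The effect of such traps on mixing times, and the special role of $\alpha=d$, were found in \cite{CF}. For a related threshold in the local limit theorem with i.i.d.\ lattice conductances, see \cite{BKM}.

Since \cite{CFP}, quenched invariance principles without rates have been proved for large classes of degenerate and long--range conductances; see e.g.\ \cite{ADS,BCKW}. Berry--Esseen bounds for nearest--neighbor lattice models are given in \cite{Mo,AN}. Quantitative homogenization was developed for percolation clusters in \cite{AD}. Armstrong and Venkatraman \cite{AV} proved optimal corrector bounds on the finite--range Poisson graph, and indicated that other weights can be treated. On percolation clusters, Dario and Gu \cite{DG} obtained a local limit theorem with rate $t^{-1/2+\delta}$ and raised the question of an approximation of Koml\'os--Major--Tusn\'ady type \cite{KMT}. The closest work to Theorem \ref{main}(i) is that of Gu, Su and Xu \cite{GSX}. They couple the walk on the cluster with Brownian motion, with error $t^{1/3+o(1)}$, using the local limit theorem and optimal transport, and they suggest a dyadic gluing as a route to better rates. None of these works gives a rate for the paths of the present walk, which has unbounded jumps and traps of unbounded depth.

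Our proof has three parts. First, we show that the corrector is polylogarithmic at \emph{all} points, however deep the traps. We combine a resampling argument in the spirit of Gloria and Otto \cite{GO} with a De Giorgi estimate, and we use the near additivity of Dirichlet energies as in \cite{AKM}. Second, as in \cite{Ma,BP,CFP}, we watch the walk only on a set of good points. Here this set depends on the time horizon, and it omits only the traps deeper than $\tau_t$. For the restricted walk we derive a local limit theorem from an $L^2$ contraction, without any parabolic Harnack inequality. Third, we couple the midpoints of bridges, following the dyadic scheme of \cite{KMT}.

\subsection{Outline of the paper}
Section \ref{env} contains the geometric estimates and Section \ref{corr} those on the corrector. Section \ref{restr} defines the restricted walk and states the two main estimates, Propositions \ref{heat} and \ref{block}. In Section \ref{proofs} we deduce the theorems from them. They are proved in Sections \ref{hk} and \ref{dyadic}.

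\section{The random environment}\label{env}

\subsection{Scales and periodization}
A number is \emph{dyadic} if it is a power of $2$. Throughout, the time horizon $n$ is large and dyadic, $j$ is the dyadic number in $[\log^4n,2\log^4n)$, and
\[
\ell=j^{\lceil10+2\alpha+2/\alpha\rceil},\qquad N=n^2,\qquad\Lambda=[-N/2,N/2)^d .
\]
Constants $c,C$ depend only on the model and may change from line to line. We write
\[
A\lesssim B\quad\text{or}\quad A=\tO(B)\qquad\text{if}\qquad|A|\le\ell^CB .
\]
\emph{Eventually} means for $\PP$--a.a.\ $\omega$ and all large dyadic $n$. For dyadic $r\le N$, the \emph{$r$--boxes} are the cubes of side $r$ that tile $\Lambda$, together with their translates by $N\Z^d$. For a cube $Q$, $kQ$ is the concentric cube $k$ times as large.

Restrict $\omega$ to $\Lambda$, extend it periodically, and set $c_{xy}=0$ for $|x-y|>\ell$. Outside Section \ref{proofs}, the symbols $\xi,c_{xy},w,m$ refer to this periodic network. Its walk is $\tX$, with law $P_x$. Put
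\[
\cL f(x)=\sum_yc_{xy}(f(y)-f(x)),\qquad
\cE_A(f,h)=\sum_{\{x,y\}\subset\xi\cap A}c_{xy}(f(y)-f(x))(h(y)-h(x)),
\]
with $\cE=\cE_{\R^d}$ and $\cE_A(f)=\cE_A(f,f)$. For functions with periodic increments, $\Ep$ denotes the sum over edges modulo $N\Z^d$.

\subsection{Open boxes and the backbone}
Fix a dyadic $\e<1$ with $a(2\sqrt d\,\e)^\alpha\le b\,2^{-\alpha-1}$. An $s$--box $Q$ is \emph{open} if every $\e s$--box in $3Q$ contains a point of $\xi$, and \emph{closed} otherwise. Two boxes are adjacent if they share a face, and $*$--adjacent if their closures meet. For a large dyadic constant $s_0\ge1/\e$, let $\cG$ be the event that:
\begin{enumerate}[(G1)]
\item every unit box contains at most $j$ points, and every $\e j$--box at least one;
\item $\sum_{x\in\xi\cap Q}\sum_yc_{xy}|x-y|^2\le C\ell^d$ for every $\ell$--box $Q$;
\item for every dyadic $s\in[s_0,j]$, every self--avoiding $*$--path of $j$ boxes of side $s$ contains at least $j/2$ open boxes.
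\end{enumerate}

\begin{lemma}\label{good}
If $s_0$ and the constant in {\rm(G2)} are large, then $\PP(\cG^c)\le n^Ce^{-cj}$.
\end{lemma}
\begin{proof}
For (G1) use Poisson tails. The sum in (G2) is at most $C\sum n_z^2$, where the $n_z$ count the points in the unit boxes of $5Q$. Hoeffding's inequality for the variables $n_z^2\wedge j^2$ gives an error probability $\exp(-c\ell^d/j^4)$. For (G3), a path from a given box and a subset of it can be chosen in at most $(2\cdot3^d)^j$ ways. Among $j/2$ boxes, at least $5^{-d}j/2$ have disjoint triples. These are closed independently, each with probability at most $(3/\e)^de^{-\rho(\e s_0)^d}$. Now take a union bound.
\end{proof}

Let $\kappa_0=c_0^{-1}\exp\{-a(3\sqrt d\,s_0)^\alpha\}$. For $0<\kappa\le\kappa_0$, a \emph{$\kappa$--path} is a path whose edges have conductance at least $\kappa$. Define
\[
V_\kappa=\{x\in\xi:\text{ some $\kappa$--path from $x$ leaves }B(x,\ell)\},\qquad\cB=V_{\kappa_0}.
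\]
We call $\cB$ the \emph{backbone}. Whether $x\in V_\kappa$ depends only on the environment in $B(x,2\ell)$. In the rest of this section we work on $\cG$.

\begin{lemma}\label{conn}
Every ball of radius $\ell$ meets $\cB$, and $V_\kappa=\xi$ for $\kappa=e^{-\ell}$. For every $\kappa\le\kappa_0$, any two points of $V_\kappa$ are joined by a $\kappa$--path in $V_\kappa$ that stays within distance $2\ell$ of the segment between them.
\end{lemma}
\begin{proof}
Fix a dyadic $s\in[s_0,j]$ and identify the $s$--boxes with $\Z^d$. By (G3), every closed $*$--cluster $S$ has sup--norm diameter less than $j$. Let $\hat S$ be the union of $S$ and the finite components of its complement. Let $\partial S$ be the set of sites outside $\hat S$ that are $*$--adjacent to $S$. These sites are open, and $\partial S$ is connected for ordinary adjacency \cite[Lemma 2.23]{Ke}, \cite{Ti}.

Call a site \emph{free} if it lies in no $\hat S$. If $\hat S$ is maximal for inclusion, all sites of $\partial S$ are free. Indeed, $S$ together with its $*$--neighbors is connected and avoids every other closed cluster $S'$, so $\partial S\cap\hat S'\ne\emptyset$ would force $\hat S\subsetneq\hat S'$. Two facts follow. Every path of diameter at least $j$ contains a free site. Every path between two free sites can be rerouted along the sets $\partial S$ into an open path within sup--norm distance $j+1$ of it. With $s=s_0$ this proves the claim on $\cB$, since points in adjacent $s_0$--boxes have $c_{xy}\ge\kappa_0$.

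Given $\kappa\le\kappa_0$, let $s\ge s_0$ be the least dyadic number with $c_0e^{-bs^\alpha}<\kappa$. The edges of a $\kappa$--path are shorter than $s$. By the choice of $\e$, and since $s_0$ is large, $c_{xy}\ge\kappa$ whenever $|x-y|\le\min(2\sqrt d\,\e s,\ell)$. If $s>j$, we join any two points through the occupied $\e j$--boxes along the segment. This case includes $\kappa=e^{-\ell}$.

If $s\le j$, all points in the triple of an open $s$--box are joined by $\kappa$--paths inside that triple. A $\kappa$--path from $x$, stopped on leaving $B(x,\ell)$, gives a path of boxes of diameter at least $j$ whose triples it meets. So it meets the triple of a free box. Do this for both points, and join the two free boxes by rerouting a nearly straight path. The resulting path lies in $V_\kappa$, since its points are joined to arbitrarily distant points of $\cB$.
\end{proof}

\subsection{Escape from traps}
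The walk may need a very long time to reach the backbone, but it does not travel far before doing so. We prove this by an Agmon type estimate, with a weight that is constant on each trap.

\begin{lemma}\label{hit}
There is an integer power $L\ge\ell^2$ of $\ell$, with exponent independent of $n$, such that from any $x\in\xi$ the walk hits $\cB$ before leaving $B(x,L)$ with probability at least $1-e^{-\ell}$.
\end{lemma}
\begin{proof}
Let $\kappa(y)$ be the largest $\kappa\le\kappa_0$ such that a $\kappa$--path joins $y$ to $\cB$. By Lemma \ref{conn}, $\kappa(y)\ge e^{-\ell}$ and the path can be taken in $B(y,3\ell)$. By (G1) and Schwarz' inequality, every finitely supported $F$ vanishing on $\cB$ satisfies
\begin{equation}\label{hardy}
\sum_y\kappa(y)F(y)^2\lesssim\cE(F).
\end{equation}
Call an edge $\{y,z\}$ \emph{internal} if $c_{yz}\wedge\kappa_0>\kappa(y)\wedge\kappa(z)$. Since always $\kappa(y)\ge c_{yz}\wedge\kappa(z)$, an internal edge has $\kappa(y)=\kappa(z)$. The component $[y]$ of $y$ in the graph of internal edges lies in $B(y,\ell)$. Otherwise $y\in V_{\kappa'}$ for some $\kappa'>\kappa(y)$, and Lemma \ref{conn} would give $\kappa(y)\ge\kappa'$. An edge that is not internal has $c_{yz}\le C(\kappa(y)\wedge\kappa(z))$.

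Assume $x\notin\cB$. Let $G(y)$ be the mean time spent at $y$ by the CTRW from $x$ before it hits $\cB$ or leaves $B(x,L)$. Put $\psi(y)=\dist(x,[y])$ and $F=e^{\delta\psi}G$, with $\delta\le1/\ell$. Expanding squares,
\[
\cE(F)=\cE(G,e^{2\delta\psi}G)+\sum_{\{y,z\}}4c_{yz}\sinh^2\Big(\frac{\delta(\psi(y)-\psi(z))}2\Big)F(y)F(z).
\]
The first term equals $F(x)$. Internal edges do not contribute to the sum, and on the others $|\psi(y)-\psi(z)|\le2\ell$. By \eqref{hardy} the sum is $\tO(\delta^2)\cE(F)$, uniformly in $L$. So for a suitable $\delta=\ell^{-C}$ we have $\cE(F)\le2F(x)$, and \eqref{hardy} gives $\max F\lesssim e^\ell$. Hence $G(y)\lesssim e^{\ell-\delta(|y-x|-\ell)}$. The probability of leaving first is $\sum_y\sum_{z\notin B(x,L)}G(y)c_{yz}\lesssim L^de^{\ell-\delta(L-2\ell)}$. This is at most $e^{-\ell}$ when $L$ is a large power of $\ell$. The DTRW has the same hitting probabilities.
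\end{proof}

From now on $L$ is fixed. The $L$--boxes are called \emph{blocks} and denoted by $U$. The \emph{anchor} $x_U$ is the point of $\cB$ closest to the center of $U$, with ties broken lexicographically. On $\cG$ it is determined by the environment in $U$. Lemma \ref{conn} and (G1) give
\begin{equation}\label{path}
|f(x)-f(y)|^2\lesssim\kappa^{-1}\cE_{V_\kappa\cap7U}(f),\qquad x,y\in V_\kappa\cap5U .
\end{equation}

\subsection{A Poincar\'e inequality}
In the next lemma it is essential that no power of $\ell$ is lost.

\begin{lemma}\label{poinc}
There is a dyadic $r_0=\ell^C\ge8L$ such that, for every cube $Q$ of side $r\ge r_0$ which is a union of blocks,
\[
\avg_{U\subset Q}\ \max_{\cB\cap3U}|f-f_Q|^2\le Cr^{2-d}\cE_{2Q}(f),\qquad\text{where }f_Q=\avg_{U\subset Q}f(x_U).
\]
\end{lemma}
\begin{proof}
Let $U\ne U'$ lie in a row $\Pi$ of blocks of $Q$, parallel to an axis. Cut the part of $\Pi$ from $U$ to $U'$, both included, into $(L/s_0)^{d-2}$ planar strips of $s_0$--boxes. By (G3), each transversal $*$--crossing of a strip contains at least $L/(2s_0)$ open boxes. By Menger's theorem and planar duality, the strip has that many disjoint open longitudinal crossings. This gives at least $cL^{d-1}$ disjoint $\kappa_0$--paths from $\cB\cap U$ to $\cB\cap U'$, with at most $CrL^{d-1}$ edges in total. Average the increment of $f$ over these paths, apply Schwarz' inequality, and use \eqref{path} at both ends. For $r\ge r_0$ we get
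\[
|f(x_U)-f(x_{U'})|^2\le(CrL^{1-d}+\ell^C)\,\cE_{\Pi^+}(f)\le CrL^{1-d}\cE_{\Pi^+}(f),\qquad\Pi^+=\bigcup_{U''\subset\Pi}7U''.
\]
The variance under a product measure is at most the sum of the mean variances in the single coordinates. The sets $\Pi^+$ have bounded overlap. Hence $\avg_U|f(x_U)-f_Q|^2\le Cr^{2-d}\cE_{2Q}(f)$. By \eqref{path}, passing from $x_U$ to the maximum over $\cB\cap3U$ adds at most $\ell^Cr^{-d}\cE_{2Q}(f)$.
\end{proof}

\section{The corrector field}\label{corr}

\subsection{Oscillation of harmonic functions}
Fix $z\in L\Z^d$ and put $Q_r=z+[-r,r)^d$. We adapt the classical arguments of De Giorgi, Moser and Stampacchia.

\begin{lemma}\label{holder}
There is a constant $\beta>0$ such that, on $\cG$, if $\cL h=0$ and $r\in[r_0^2,n]$ is dyadic, then $\osc_{Q_r}h\le(1-\beta)\osc_{Q_{8r}}h$.
\end{lemma}
\begin{proof}
We may assume that $0\le h\le1$ on $Q_{8r}$ and that $h(x_U)\ge1/2$ for at least half of the blocks of $Q_{2r}$. Let $\delta>0$ be a small constant and $k=h+\delta$. Let $\eta$ be $1/r$--Lipschitz, equal to $1$ on $Q_{4r}$ and to $0$ outside $Q_{6r}$. The identity $\cE(k,\eta^2/k)=0$ reads
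\[
\sum_{\{x,y\}}c_{xy}\Big(\eta(x)\sqrt{k(y)/k(x)}-\eta(y)\sqrt{k(x)/k(y)}\Big)^2=\cE(\eta),
\]
the sum being over edges that meet the support of $\eta$. By (G2) it follows that $\cE_{Q_{4r}}(\log k)\le Cr^{d-2}$. Lemma \ref{poinc} on $Q_{2r}$ now shows that $(\log k)_{Q_{2r}}\ge-C$. It then shows that the fraction of blocks $U\subset Q_{2r}$ with $\min_{\cB\cap3U}h<\delta$ is at most $C/\log^2\delta$.

The function $f=(1-h/\delta)_+$ is subharmonic, and $f\le1$ on $Q_{8r}$. By Lemma \ref{hit} and optional stopping,
\begin{equation}\label{maxp}
\max_Uf\le\max_{\cB\cap3U}f+e^{-\ell},\qquad U\subset Q_{2r}.
\end{equation}
Let $0\le\psi\le1$ be $1/r$--Lipschitz, equal to $0$ on $Q_r$ and to $1$ outside $Q_{2r}$. For $t\ge1/4$ put $v_t=(f-\psi-t)_+1_{Q_{2r}}$. Let $\nu(t)$ be the fraction of blocks of $Q_{2r}$ on which $v_t\not\equiv0$. By \eqref{maxp}, $\nu(1/4)\le C/\log^2\delta\le1/2$. Subharmonicity gives $\cE(v_t)\le\cE(v_t,f-\psi)\le-\cE(v_t,\psi)$. Hence $\cE(v_t)\le Cr^{d-2}\nu(t)$ by (G2).

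Tile $Q_{2r}$ with cubes whose side is the least dyadic $r'\ge\max\{r_0,4r(2\nu(t))^{1/d}\}$. In each tile $v_t$ vanishes on at least half of the anchors. Lemma \ref{poinc}, applied in each tile, yields
\[
\avg_{U\subset Q_{2r}}\max_{\cB\cap3U}v_t^2\le C(r')^2r^{-d}\cE(v_t)\le C(r'/r)^2\nu(t).
\]
By \eqref{maxp}, $\max_Uv_t\le\max_{\cB\cap3U}v_t+CL/r$. We use this on the blocks counted by $\nu(t)$. For $t'>t$ we obtain
\[
(t'-t)^2\nu(t')\le C\big(\nu(t)^{2/d}+r_0^2/r^2\big)\nu(t)\le C\nu(t)^{1+1/d},
\]
because $\nu(t)>0$ implies $\nu(t)^{1/d}\ge1/r\ge r_0^2/r^2$. If $\delta$ is small enough, iteration along $t_i=\frac12-2^{-i-2}$ gives $\nu(1/2)=0$. Thus $h\ge\delta/2$ on $Q_r$.
\end{proof}

\subsection{Size of the corrector}
On $\cG$ the network is connected. So there is a unique periodic $\chi:\xi\to\R^d$ such that
\[
\Phi(x)=x+\chi(x)\ \text{ satisfies }\ \cL\Phi=0,\qquad\text{and}\qquad\sum_{U\subset\Lambda}\chi(x_U)=0 .
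\]

\begin{proposition}\label{chi}
Eventually, $\cG$ holds and $\max_\xi|\chi|\lesssim1$.
\end{proposition}
\begin{proof}
We treat one coordinate, still written $\chi$ and $\Phi$. Fix a block $U_0$ and put
\[
F=\chi(x_{U_0}),\qquad H=\max|\chi|,\qquad M=L+\max_U\osc_{3U}\Phi .
\]
All three are set to zero off $\cG$. Invariance under $L\Z^d$ gives $\EE F=0$. By (G2), $\Ep(\chi)\le CN^d$. So $|\chi|\le n^C$ on $\cB$ by \eqref{path}, and then everywhere by Lemma \ref{hit} and optional stopping.

On $\cG$, let $G$ be a periodic solution of
\[
\Ep(G,v)=v(x_{U_0})-\avg_{U\subset\Lambda}v(x_U)\qquad\text{for all periodic }v .
\]
Effective resistances in the discrete torus of blocks are at most $C\log N$, since $d\ge2$. Together with \eqref{path}, this gives $\Ep(G)\lesssim1$ and $\osc_\cB G\lesssim1$. The function $G$ is harmonic off $\cB$. Hence Lemma \ref{hit} gives $\osc_{3U}G\le\osc_{\cB\cap5U}G+2e^{-\ell}\osc_\cB G$, and by \eqref{path}
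\begin{equation}\label{green}
\sum_{U\subset\Lambda}\big(\osc_{3U}G\big)^2\lesssim1 .
\end{equation}

Resample the environment in one block $U$, and accordingly in its periodic copies, which we identify with $U$. Mark the new objects by a superscript $U$, and suppose that both environments are in $\cG$. Define $\tilde\chi$ on $\xi$ as $\chi^U$ outside $U$, and inside $U$ as the value of $\chi^U$ at the new anchor of $U$. Let $\tilde\Phi=\Phi-\chi+\tilde\chi$. Define $\tilde G$ on $\xi^U$ as $G$ outside $U$ and as $G(x_U)$ inside. The other anchors do not move, so harmonicity of $\Phi$ and $\Phi^U$ gives
\[
F^U-F=\Ep(G,\tilde\chi-\chi)=\Ep(G,\tilde\Phi)-\Ep^U(\tilde G,\Phi^U).
\]
Edges with no endpoint in $U$ cancel. There are $\tO(1)$ other edges, and they lie in $3U$. Therefore $|F^U-F|\lesssim M^U\osc_{3U}G$.

We use the moment form of the Efron--Stein inequality \cite[Theorem 2]{BBLM}: for a function $F$ of independent variables and $p\ge2$,
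\[
\|F-\EE F\|_p\le C\sqrt p\,\Big\|\Big(\sum_U(F^U-F)^2\Big)^{1/2}\Big\|_p .
\]
Take $p=\log n$. The $L^p$ norm of a maximum of $n^{2d}$ variables is then at most $C$ times the largest of their norms. By Lemma \ref{good} and the bound $|F|\le n^C$, the event that one of the environments is not in $\cG$ contributes at most $1$. So \eqref{green} gives $\|F\|_p\lesssim1+\|M\|_p$. Since $H\le\max_U|\chi(x_U)|+M$, we get
\[
\|H\|_p\le\ell^{C_1}(1+\|M\|_p)
\]
for some constant $C_1$. On the other hand, iterating Lemma \ref{holder} gives
\[
M\le L+C(r_0^2/r)^{c}(r+H)\qquad\text{for dyadic }r\in[r_0^2,n].
\]
Choose for $r$ a power of $\ell$ so large that $C\ell^{C_1}(r_0^2/r)^c\le1/2$. Then $\|H\|_p\lesssim1$. Finally $\PP(H>e\|H\|_p)\le1/n$, which is summable over dyadic $n$.
\end{proof}

\subsection{Energy of the harmonic coordinates}
Define
\[
q(x)=\sum_yc_{xy}(\Phi(y)-\Phi(x))^{\otimes2},\qquad q_n=N^{-d}\sum_{x\in\xi\cap\Lambda}q(x).
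\]

\begin{lemma}\label{energy}
Eventually, the eigenvalues of $q_n$ lie in $[\ell^{-C},\ell^C]$, and every $r$--box $Q$ with $L\le r\le N$ satisfies $\sum_{x\in\xi\cap Q}q(x)=r^dq_n+\tO(r^{d-1})$.
\end{lemma}
\begin{proof}
Proposition \ref{chi} gives $q\lesssim1$. For a unit vector $v$, \eqref{path} bounds $\Ep(v\cdot\Phi)$ from below by $\ell^{-C}$ times the sum of the squared increments of $v\cdot\Phi$ between anchors of adjacent blocks. In direction $i$ these increments have average $Lv_i$. Jensen's inequality gives $v\cdot q_nv\gtrsim1$.

For the last claim it suffices, by polarization, to consider a fixed $v$. Let $\mu(Q)$ be the minimum of $2\cE_Q(f)$ over functions with $f(x)=v\cdot x$ within distance $\ell$ of $\partial Q$. It depends only on the environment in $Q$. Eventually, for all $Q$,
\begin{equation}\label{mu}
\mu(Q)=\sum_{x\in\xi\cap Q}v\cdot q(x)v+\tO(r^{d-1}).
\end{equation}
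For the upper bound, replace $v\cdot\Phi$ by $v\cdot x$ in the boundary layer. For the lower bound, extend the minimizer by $v\cdot\Phi$ outside $Q$, and recall that a harmonic function minimizes the energy under finitely supported changes. In both cases the error comes from $\tO(r^{d-1})$ edges, each contributing $\tO(1)$.

Let $\delta(Q)$ be $\mu(Q)$ minus the sum of $\mu$ over the $2^d$ children of $Q$, with $\delta(U)=\mu(U)$ for blocks. By \eqref{mu}, eventually $|\delta(Q')|\le\ell^Cs^{d-1}$ for all $s$--boxes $Q'$. Truncate $\delta(Q')$ at this level. For each $s$ the truncated variables are i.i.d.\ in $\Lambda$, with some mean $\delta_s\lesssim s^{d-1}$. By Hoeffding's inequality, eventually
\[
\sum_{Q'\subset Q\text{ of side }s}\delta(Q')=(r/s)^d\delta_s+\tO\big((r/s)^{d/2}s^{d-1}\big)
\]
for all $Q$ and $s$. The error is $\tO(r^{d-1})$ because $d\ge2$. Sum over dyadic $s\in[L,r]$, and note that $\sum_{s>r}s^{-d}|\delta_s|\lesssim1/r$. We get $\mu(Q)=r^d\sum_{L\le s\le N}s^{-d}\delta_s+\tO(r^{d-1})$. Comparison with the case $Q=\Lambda$ ends the proof.
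\end{proof}

\section{Restricted random walk}\label{restr}

Let $R=R(n)$ be deterministic and put $\tau=e^{aR^\alpha}$. We assume that $n/\tau$ and $e^{\gamma R^d}$ grow faster than every power of $\log n$. This is true for $R=R_n$. The exponents hidden in $\lesssim$ will not depend on the choice of $R$. Set
\[
V=V_{1/(c_0\tau)}\supset\cB,\qquad m_n=N^{-d}\,m(V\cap\Lambda),\qquad D_n=q_n/m_n .
\]
Every edge of length at most $R$ has conductance at least $1/(c_0\tau)$. On $\cG$ we have $c_0^{-1}\le m(x)\lesssim1$. In statements about $\PP_0$, the set $V$ is defined by the same local rule in the original environment.

\subsection{Some preliminary estimates}
The first bound reflects the known fact that at high density a finite cluster is typically a single point \cite{Pe}.

\begin{lemma}\label{cells}
We have $\PP_0(0\notin V)\lesssim e^{-\gamma R^d}$ and $\EE_0[w(0);0\notin V]\lesssim e^{-\gamma R^d}+1/n$. Eventually:
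\begin{enumerate}[(i)]
\item $m_n=\bar m+\tO(e^{-\gamma R^d}+1/n)$, and $m(V\cap Q)=r^dm_n+\tO(r^{d-1})$ for all $r$--boxes $Q$ with $L\le r\le N$;
\item $\R^d$ can be partitioned into Borel cells $C_x$, $x\in V$, with $|C_x|=m(x)/m_n$ and $C_x\subset B(x,\ell^C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $0\notin V$, the points that can be reached from $0$ by jumps of length at most $R$ lie in $B(0,\ell)$. Let $y,z$ be those with the least and the greatest first coordinate. The left half of $B(y,R)$ and the right half of $B(z,R)$ are disjoint and empty. Summing over $y,z$ by the Mecke formula bounds the probability by $C\ell^{2d}e^{-\gamma R^d}$. The second bound follows since $w(0)$ has exponential moments.

The variable $m(V\cap U)$ depends only on the environment in $3U$, and it is $\tO(1)$ on $\cG$. Its mean is $L^d\bar m+\tO(e^{-\gamma R^d}+1/n)$. Truncate it, split the blocks into $4^d$ independent families, and apply Hoeffding's inequality. The fluctuations in an $r$--box are eventually $\tO(r^{d/2})$, which proves (i).

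For (ii) we follow \cite{AKT}. Halve $\Lambda$ repeatedly, running through the coordinate directions in turn. Starting from $\Lambda^*=\Lambda$, attach to each rectangle $Q$ a rectangle $Q^*$ of volume $m(V\cap Q)/m_n$. When $Q$ is halved, $Q^*$ is cut in the same direction, in proportion to the two masses. If the sides of $Q$ are of order $r$, the proportion is $\frac12+\tO(1/r)$ by (i). Stop when $r$ is a suitably large power of $\ell$. Then the sides of $Q^*$ stay within a factor $2$ of those of $Q$. Each cut increases the largest distance between corresponding faces by $\tO(1)$, and there are $O(\log N)$ generations. Finally, divide each last $Q^*$ into sets of the required volumes, and extend periodically.
\end{proof}

Define $\sigma_k=\inf\{s:\int_0^s1_V(\tX_u)\,du>k\}$ for integer $k\ge0$. The \emph{restricted walk} is the Markov chain $Y_k=\tX_{\sigma_k}$ on $V$.

\begin{lemma}\label{tail}
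Eventually, $\Phi(Y_k)$ is a martingale, and there is $\lambda_0=\ell^C$ such that
\[
E_x\exp\Big\{\frac1{\lambda_0\sqrt t}\sup_{s\le\sigma_t}|\tX_s-x|\Big\}\le2,\qquad x\in\xi,\quad t=1,\dots,n .
\]
\end{lemma}
\begin{proof}
By periodicity each $\sigma_k$ has finite mean, so the first claim is optional stopping. By Lemma \ref{hit}, the distance traveled before hitting $V$ exceeds $k(L+\ell)$ with probability at most $e^{-k\ell}$. During $[\sigma_k,\sigma_{k+1}]$ the DTRW makes one step from a point of $V$. For the CTRW the number of such jumps is dominated by a Poisson variable of mean $\tO(1)$. This proves the bound for $t=1$. In particular the increments $\zeta$ of the martingale have conditional exponential moments $Ee^{\theta\cdot\zeta}\le\exp(\ell^C|\theta|^2)$ for $|\theta|\le\ell^{-C}$. Doob's inequality and Proposition \ref{chi} give the bound for $\max_{k\le t}|Y_k-x|$. Taking the maximum over the at most $n$ intermediate pieces of the path costs a further factor $\log n$ in $\lambda_0$.
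\end{proof}

\subsection{The two main estimates}
Let $g_t$ be the centered Gaussian density with covariance $tD_n$. By Lemmas \ref{energy} and \ref{cells}, the eigenvalues of $D_n$ eventually lie in $[\ell^{-C},\ell^C]$. We spread the restricted walk over the cells by setting
\[
p_t(y,z)=\frac{m_n}{m(x')}P_x(Y_t=x'),\qquad y\in C_x,\ z\in C_{x'} .
\]

\begin{proposition}\label{heat}
There is $\lambda=\ell^C$ such that eventually, for all integers $t\in[\lambda\tau,n]$ and $y,z\in\R^d$,
\begin{equation}\label{abs}
|p_t(y,z)-g_t(z-y)|\le\lambda\sqrt{\tau/t}\;t^{-d/2}e^{-|z-y|/(\lambda\sqrt t)}.
\end{equation}
Moreover, for each $A$ there is $C_A$ such that eventually, for dyadic $t\in[\ell^{C_A}\tau,n]$,
\begin{equation}\label{rel}
\Big|\frac{p_t(y,z)}{g_t(z-y)}-1\Big|\le\ell^{C_A}\sqrt{\tau/t}\qquad\text{if }|z-y|\le\ell^A\sqrt t .
\end{equation}
\end{proposition}

Since $C_x\subset B(x,\ell^C)$, after increasing $\lambda$ we may also replace $z-y$ by $x'-x$ in \eqref{abs}.

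\begin{proposition}\label{block}
Eventually, for every $x\in\xi$ the walk $\tX$ from $x$ can be coupled with a Brownian motion $W^n$ from $0$, with covariance matrix $D_n$, so that with probability at least $1-1/n$
\[
\sup_{s\le n}|\tX_s-x-W^n_s|\lesssim\sqrt{\tau+T},\qquad\text{where }T=\int_0^n1\{\tX_s\notin V\}\,ds .
\]
\end{proposition}

\section{Proof of Theorems \ref{main} and \ref{local}}\label{proofs}

In this section $\xi$ and $m$ refer again to the original environment. From a point of $\frac12\Lambda$, the walks $X$ and $\tX$ can be coupled to agree until $X$ leaves $\frac12\Lambda$ or makes a jump longer than $\ell$. Except in Section \ref{pflocal} we take $R=R_n$, so that $\tau=\tau_n$ and $e^{-\gamma R^d}=\tau/n$.

Let $\mathcal A_n$ be the event that, before time $n^{3/2}$, $X$ makes a jump longer than $\ell$ or moves farther than $N/8$ from its starting point. Let $T(t)$ be the time it spends outside $V$ during $[0,t]$. Under $\PP_0$ weighted by $m(0)$, the environment seen from the walk is stationary \cite{FSS}. Under this annealed law, the mean number of jumps per unit time is finite and that of long jumps is at most $Ce^{-b\ell^\alpha/2}$. By Lemma \ref{cells}, $T(t)$ has mean $\tO(t\tau/n)$. We apply Markov's inequality, with an extra factor $\ell$, and the Borel--Cantelli lemma. Then we pass from $\PP_0$ to $\PP$ by Campbell's formula. For $\PP$--a.a.\ $\omega$, every $x\in\xi$ and all large $n$, this gives
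\begin{equation}\label{quench}
P_{x,\omega}(\mathcal A_n)\lesssim n^{-1/2},\qquad E_{x,\omega}T(t)\lesssim t\tau/n\quad\text{for dyadic }t\in[n,n^{3/2}].
\end{equation}

\subsection{The upper bounds}
Proposition \ref{block} and \eqref{quench} give a coupling with
\begin{equation}\label{mean}
E\Big[1\wedge n^{-1/2}\sup_{s\le n}|X_s-x-W_s^n|\Big]\lesssim\sqrt{\tau_n/n}.
\end{equation}
Hence, for $s\in\{n/2,n\}$ and $|\theta|\le2$,
\[
E_{x,\omega}e^{i\theta\cdot(X_s-x)/\sqrt s}=e^{-\theta\cdot D_n\theta/2}+\tO(\sqrt{\tau_n/n}).
\]
The invariance principle of \cite{CFP} now shows that $D_n\to D$. Comparing the horizons $n$ and $2n$ at $s=n$ gives $D_n-D_{2n}=\tO(\sqrt{\tau_n/n})$. Sum this over the horizons $2^kn$. As $\tau_t/t$ decreases, the terms with $k\le\ell$ add up to $\tO(\sqrt{\tau_n/n})$. The others add up to at most $1/n$, since $\tau_t/t\le\exp\{-c(\log t)^{1\wedge(d/\alpha)}\}$. Thus
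\begin{equation}\label{Dn}
D_n-D=\tO(\sqrt{\tau_n/n}),\qquad q_n-\bar mD=\tO(\sqrt{\tau_n/n}).
\end{equation}
We may therefore replace $W^n$ in \eqref{mean} by $D^{1/2}D_n^{-1/2}W^n$. This proves the upper bound in Corollary \ref{kant}.

For Theorem \ref{main}(i), construct $X$ and $W$ successively on the intervals $[n,2n]$. Given the past, use Proposition \ref{block} from the point $X_n$, together with the coupling of $X$ and $\tX$, and put $W_{n+s}=W_n+D^{1/2}D_n^{-1/2}W^n_s$. On an initial interval, and whenever $X_n\notin\frac12\Lambda$, use independent increments. Given the past, the new increments of $W$ always have the Brownian law, so $W$ is a Brownian motion.

By \eqref{quench} and Borel--Cantelli, almost surely for large $n$ the event $\mathcal A_n$ does not occur, $T(2n)\lesssim\tau_n$, the bound of Proposition \ref{block} holds, and $\sup_{s\le n}|W^n_s|\lesssim\sqrt n$. By \eqref{Dn}, the increments of $X$ and $W$ on $[n,2n]$ then differ by $\tO(\sqrt{\tau_n})$. Summing over the $O(\log t)$ intervals that meet $[0,t]$, and using $\tau_n\le\tau_t$, proves (i).\qed

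\subsection{The lower bounds}\label{pflower}
Call $y\in V$ a \emph{trap} if no other point lies within distance $R-1/\ell$ of it. The origin is a trap if three independent events occur:
\begin{itemize}
\item $B(0,R-1/\ell)$ contains no other point;
\item the ball of radius $1/(2\ell)$ around $(R-1/(2\ell))e_1$ contains a point;
\item inside the half--space $\{x_1>R\}$, some point within distance $R/2$ of $Re_1$ is joined to infinity by jumps of length at most $R$.
\end{itemize}
The last event has probability at least $c$, because occupied boxes of a large fixed side percolate in a half--space. So $\PP_0(0\text{ is a trap})\gtrsim\tau/n$.

In the periodic network, let $\cT$ be the set of traps lying in a fixed central unit box of some block. Each block contains at most one. The blocks of $\Lambda$ do so independently, with a probability $\pi\gtrsim\tau/n$. Note that $\pi n^{d/2}\gtrsim\tau$ exceeds every power of $\ell$. By Chernoff's bound, eventually every ball of radius $r\ge1$ contains $\tO(1+\pi r^d)$ points of $\cT$, and every ball of radius $\sqrt n$ contains $\gtrsim\pi n^{d/2}$ of them.

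Let $t_0=\lceil\lambda\tau\rceil$. By \eqref{abs} and \eqref{Dn}, uniformly in $y\in V$,
\[
P_y(Y_t\in\cT)\lesssim t^{-d/2}+\pi\quad(t_0\le t\le n),\qquad P_y(Y_t\in\cT)\gtrsim\pi\quad(n/2\le t\le n).
\]
Let $\cN$ count the integers $1\le k\le n/t_0$ with $Y_{kt_0}\in\cT$. Since $d\ge2$ and $\pi n/t_0\gtrsim1$, we have $\pi n/t_0\lesssim E_y\cN\lesssim\pi n/t_0$. By the strong Markov property,
\[
P_y(\cN\ge1)\ge\frac{E_y\cN}{1+\max_{z\in V}E_z\cN}\gtrsim1 .
\]

The total conductance from a trap to the other points is $\tO(\tau^{-b/a})$. So, once there, $\tX$ stays put for a time $h_n=\ell^{-C}\tau^{b/a}$ with probability at least $1/2$. Repeat the attempt on consecutive stretches of $2n$ steps of $Y$. For a suitable dyadic $t_n=\ell^Cn$, such a stay occurs before $\sigma_{t_n}$ with probability at least $1-1/n$. By \eqref{quench}, the probability that $\mathcal A_n$ occurs or $T(2t_n)\ge t_n$ is summable over dyadic $n$. Hence almost surely, for all large $n$, $X$ is constant on some interval of length $h_n$ in $[0,2t_n]$.

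On a given interval of length $h_n/2$, the oscillation of $W$ is below $\sqrt{h_n}/\ell$ with probability at most $Ce^{-c\ell^2}$. So almost surely, for all large $n$, $W$ oscillates by at least $\sqrt{h_n}/\ell$ on every interval of length $h_n$ in $[0,2t_n]$. These two statements concern the marginal laws only. Under any coupling they imply $\sup_{s\le2t_n}|X_s-W_s|\ge\sqrt{h_n}/(2\ell)$.

Given $t$, take the largest $n$ with $2t_n\le t$. Then $\tau_n\ge(n/t)\tau_t\ge(\log t)^{-C}\tau_t$, which proves Theorem \ref{main}(ii). The lower bound in Corollary \ref{kant} follows too, since both marginal events have probability tending to one.\qed

\subsection{Proof of Theorem \ref{local}}\label{pflocal}
Assume \eqref{crit}. Choose $R$ by $e^{-\gamma R^d}=\ell^{-C_2}n^{-d/2}$. Then $R\ge R_n$, and $\tau\lesssim\tau_n^*\le n^{1-c}$ since $\alpha\le d$. If $C_2$ is large, Lemma \ref{cells} and Borel--Cantelli show that eventually all points of $B(0,3\ell\lambda_0\sqrt n)$ belong to $V$. Almost surely the number of points in a unit box at $z$ is $O(\log(2+|z|))$. So eventually the edges longer than $\ell$ at any point of this ball have total conductance at most $e^{-b\ell^\alpha/2}$.

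By Lemma \ref{tail}, outside an event of probability $n^{-2d}$, the walk $X$ from $x$ stays in this ball until time $n$ and agrees with $Y$ at integer times. The matrix $q_n$ does not depend on $R$. So \eqref{Dn} and Lemma \ref{cells} show that $D_n-D$ and $m_n-\bar m$ are $\tO(\sqrt{\tau/n})$ for the present $R$ too. Now \eqref{abs} gives $\Delta_t\lesssim\sqrt{\tau/n}$ for integers $t\in[n/2,n]$. The same argument works from every point within distance $\ell^C$ of $x$. Non--integer times follow by first running the walk for a time $t-\lfloor t\rfloor$.

Now suppose that \eqref{crit} fails, and put $w^\circ(y)=\sum_{z\ne y}c_{yz}$. We claim that almost surely
\begin{equation}\label{deep}
\liminf_{y\in\xi,\ |y|\to\infty}|y|^2w^\circ(y)=0 .
\end{equation}
Fix $\eta\in(0,1)$, and for large $k$ define $R$ by $e^{-aR^\alpha}=\eta4^{-k}$. Then $R^d\le Ck$ and $e^{-\gamma R^d}\ge c_\eta2^{-kd}$. The annulus $\{2^k<|y|<2^{k+1}\}$ contains the disjoint $2R$--neighborhoods of at least $c2^{kd}/k$ unit boxes. For each box, consider the event that it contains a point $y$ with no neighbor within distance $R$ and with
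\[
\sum_{0<|z-y|\le2R}e^{-a|z-y|^\alpha}\le Ce^{-aR^\alpha}.
\]
Since $\alpha\ge d$, we have $\int_{|z|>R}e^{-a|z|^\alpha}dz\le Ce^{-aR^\alpha}$. By the Mecke formula and Markov's inequality, the event has probability at least $\frac12\rho e^{-\gamma R^d}$, with $C$ independent of $\eta$. These events are independent, and their probabilities add up to at least $\sum_kc_\eta/k=\infty$. So infinitely many occur. Points farther than $2R$ from $y$ contribute $o(e^{-aR^\alpha})$ to $w^\circ(y)$, by the logarithmic bound on unit boxes. Hence $|y|^2w^\circ(y)\le C\eta$ infinitely often, which proves \eqref{deep}.

If $\Delta_t\to0$, then $P_{x,\omega}(X_s=z)\le Cm(z)s^{-d/2}$ for all $z$ and all large $s$. Take $y\to\infty$ as in \eqref{deep}, with $y/|y|\to v$, and put $t=|y|^2$. Counting the jumps into $y$, for fixed $\delta\in(0,1)$ we have
\[
P_{x,\omega}(X_t=y)\le P_{x,\omega}(X_{\delta t}=y)+Ct(\delta t)^{-d/2}w^\circ(y).
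\]
Multiply by $t^{d/2}\bar m/m(y)$ and pass to the limit. This gives $g_1^D(v)\le g^D_\delta(v)$, which is false for small $\delta$.\qed

\section{Heat kernel bound}\label{hk}

Here and in Section \ref{dyadic} we fix an environment and a large $n$ for which Proposition \ref{chi} and Lemmas \ref{energy}, \ref{cells} and \ref{tail} hold.

Let $\sH(z,\cdot)$ be the law of $Y_0$ under $P_z$. For $x,y\in V$ put $c^V_{xy}=\sum_zc_{xz}\sH(z,y)$. These conductances are symmetric by path reversal. They satisfy $c^V_{xy}\ge c_{xy}$ and $\sum_yc^V_{xy}=w(x)$. Their generator is $\cL^Vf=(\cL\sH f)|_V$. The transition operator of $Y$ is $P=I+m^{-1}\cL^V$ for the DTRW and $P=e^{\cL^V}$ for the CTRW. In both cases $P$ is self--adjoint in $\ell^2(V,m)$, with spectrum in $[-1+\ell^{-C},1]$. For the DTRW this follows from $c_{xx}\ge c_0^{-1}$.

Let $\cD(f)=\langle f,(I-P)f\rangle_m$. Since $\|\cL^V\|\lesssim1$, we have $\cE_V(f)\lesssim\cD(f)$. By \eqref{path}, with $U\sim U'$ denoting adjacent blocks,
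\begin{equation}\label{two}
\sum_U\max_{V\cap U}|f-f(x_U)|^2\lesssim\tau\,\cD(f),\qquad\sum_{U\sim U'}|f(x_U)-f(x_{U'})|^2\lesssim\cD(f).
\end{equation}
This holds for $f\in\ell^2(V,m)$. It also holds for periodic $f$ when all sums run over one period.

\subsection{Quadratic variation and Fourier transform}
Put
\[
\Gamma(x)=E_x(\Phi(Y_1)-\Phi(x))^{\otimes2},\qquad S_t=\sum_{k<t}(\Gamma(Y_k)-D_n).
\]

\begin{lemma}\label{qv}
For $x\in V$ and $t\ge1$, we have $E_x\exp\{|S_t|/(\ell^C\sqrt{\tau t})\}\le2$.
\end{lemma}
\begin{proof}
The function $\sH(\cdot,x)$ decays exponentially and is harmonic off $V$. Summation by parts gives $\cL^VF(x)=\sum_z\sH(z,x)\cL F(z)$ for $F$ of polynomial growth. Apply this to $F=\Phi^{\otimes2}$, for which $\cL F=q$ and $(P-I)F=\Gamma$. We find
\[
m(x)\Gamma(x)=\sum_zq(z)\mathsf K(z,x),
\]
where $\mathsf K=\sH$ for the DTRW and $\mathsf K=\int_0^1\sH e^{s\cL^V}ds$ for the CTRW. The kernel $\mathsf K$ is Markov and periodic, with exponential tails on the scale $\ell^C$.

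Let $J$ be an entry of $\Gamma-D_n$, so that $J\lesssim1$. Write $J(Q)=\sum_{x\in V\cap Q}m(x)J(x)$. By the last identity and Lemmas \ref{energy} and \ref{cells}, $J(Q)\lesssim r^{d-1}$ for $r$--boxes with $r\ge L$, and $J(\Lambda)=0$.

For periodic $f$ let $F(U)=f(x_U)^2$, and let $F_Q$ be its average over the blocks of $Q$. With $\hat Q$ the parent of $Q$, telescoping and the $L^1$ Poincar\'e inequality on a discrete cube give
\[
\sum_{U\subset\Lambda}J(U)F(U)=\sum_{Q\subsetneq\Lambda}J(Q)(F_Q-F_{\hat Q}),\qquad
|F_Q-F_{\hat Q}|\lesssim r^{1-d}\sum_{U\sim U'\subset\hat Q}|F(U)-F(U')| .
\]
Here $Q$ runs over boxes of all sides $r\ge L$, and there are $O(\log N)$ sides. Use Schwarz' inequality and \eqref{two}, both here and to replace $f(x_U)^2$ by $f(x)^2$. We obtain
\[
|\langle J,f^2\rangle_m|\le K\|f\|_m\cD(f)^{1/2},\qquad K=\ell^C\sqrt\tau\ge\max|J| .
\]

We finish with a Feynman--Kac bound. If $|\theta|K\le1/2$ and $\|f\|_m=1$, then
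\[
\langle f,e^{-\theta J}f\rangle_m\ge1-\theta^2K^2-\tfrac14\cD(f)\ge(1-\theta^2K^2)\langle f,Pf\rangle_m .
\]
So the top eigenvalue of $e^{\theta J/2}Pe^{\theta J/2}$ on periodic functions is at most $(1-\theta^2K^2)^{-1}$. This eigenvalue equals the norm, because the matrix has nonnegative entries. Hence
\[
E_x\exp\Big\{\theta\sum_{k<t}J(Y_k)\Big\}=(e^{\theta J}P)^t1(x)\le n^C(1-\theta^2K^2)^{-t}.
\]
Take $\theta=\pm1/(2K\sqrt t)$. By Jensen's inequality, dividing $\theta$ by $\ell$ replaces the resulting bound $n^C$ by $n^{C/\ell}$. H\"older's inequality combines the entries.
\end{proof}

\begin{lemma}\label{fourier}
For $y,\theta\in\R^d$ and $1\le t\le n$,
\[
\Big|\int p_t(y,z)e^{i\theta\cdot(z-y)}dz-e^{-t\theta\cdot D_n\theta/2}\Big|\lesssim\eta:=\sqrt{\tau/t}\,(1+|\theta|\sqrt t)^3 .
\]
\end{lemma}
\begin{proof}
We may assume that $\eta$ is below a large negative power of $\ell$. Note that $\eta$ dominates $|\theta|$, $|\theta|^2\sqrt{\tau t}$ and $|\theta|^3t$. Let $y\in C_x$ and $M_t=\Phi(Y_t)-\Phi(x)$. The integral equals $E_xe^{i\theta\cdot M_t}+\tO(|\theta|)$. By Taylor's formula,
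\[
\varphi(x'):=E_{x'}e^{i\theta\cdot(\Phi(Y_1)-\Phi(x'))}=\exp\{-\tfrac12\theta\cdot\Gamma(x')\theta+\tO(|\theta|^3)\},\qquad x'\in V .
\]
The martingale $e^{i\theta\cdot M_t}/\prod_{k<t}\varphi(Y_k)$ has mean one. So, by Lemma \ref{qv},
\[
\big|E_xe^{i\theta\cdot M_t}-e^{-t\theta\cdot D_n\theta/2}\big|\le E_x\big|1-\exp\{\tfrac12\theta\cdot S_t\theta+\tO(t|\theta|^3)\}\big|\lesssim\eta .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{heat}}
Let $\sP_t$ and $\sG_t$ be the operators on $L^2(\R^d)$ with kernels $p_t(y,z)$ and $g_t(z-y)$. Both families are semigroups of self--adjoint contractions. By Lemma \ref{tail}, both kernels are $\tO(e^{-|z-y|/(\ell^C\sqrt t)})$. We shall use twice that, for $A\ge n^{-C}$ and $v\ge0$,
\begin{equation}\label{interp}
\min(A,\ell^Ce^{-v})\le A^{1-1/\ell}(\ell^Ce^{-v})^{1/\ell}\le2Ae^{-v/\ell}.
\end{equation}

\emph{Step 1: a contraction.} Let $f\in L^2(\R^d)$ be constant on cells, and regard it as a function on $V$. Let $\bar f$ equal $f(x_U)$ on each block $U$. By \eqref{two} and Lemma \ref{cells}(ii),
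\[
\|f-\bar f\|_2^2\lesssim\tau\cD(f),\qquad\|\bar f(\cdot+h)-\bar f\|_2^2\lesssim(1+|h|^2)\cD(f).
\]
Therefore $\|(I-\sG_s)f\|_2^2\lesssim(\tau+s)\cD(f)$. The spectral theorem gives $\cD(\sP_uf)\lesssim\|f\|_2^2/u$ for every $f\in L^2(\R^d)$. Taking adjoints, we find a constant $C_3$ such that
\begin{equation}\label{contr}
\|\sP_u(I-\sG_s)\|\le\tfrac12\qquad\text{if }s=\ell^{-C_3}u\ge\tau .
\end{equation}

\emph{Step 2: an $L^2$ bound.} Let $\ell^{C_3+2}\tau\le t\le n$. Put $u=\lfloor t/(2\ell)\rfloor$, $s=\ell^{-C_3}u$ and $\eta=\sqrt{\tau/t}$. Fix $y$, and let $f_k=p_k(y,\cdot)-g_k(\cdot-y)$. For integers $t/2\le k\le t-u$,
\[
f_{k+u}=\sP_u(I-\sG_s)f_k+\sP_u\sG_sf_k+(\sP_u-\sG_u)g_k(\cdot-y).
\]
Lemma \ref{fourier} and Plancherel's identity give $\|\sG_sf_k\|_2\lesssim\eta t^{-d/4}$. By Lemma \ref{fourier} and Fourier inversion, the last term is $\tO(\eta t^{-d/2})$ at every $z$. By Lemma \ref{tail} it is also $\tO(e^{-|z-y|/(\ell^C\sqrt t)})$. So by \eqref{interp} its $L^2$ norm is $\tO(\eta t^{-d/4})$. With \eqref{contr},
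\[
\|f_{k+u}\|_2\le\tfrac12\|f_k\|_2+\tO(\eta t^{-d/4}).
\]
Start from $k=t-\ell u$, where trivially $\|f_k\|_2\lesssim1$, and iterate $\ell$ times. We get $\|f_t\|_2\lesssim\eta t^{-d/4}$.

\emph{Step 3: proof of \eqref{abs}.} Write $t=t_1+t_2$ with $t_1=\lfloor t/2\rfloor$. Then $p_t(y,z)=\langle p_{t_1}(y,\cdot),p_{t_2}(z,\cdot)\rangle$, and the same identity holds for $g$. Step 2 and $\|g_{t_i}\|_2\lesssim t^{-d/4}$ give $|p_t(y,z)-g_t(z-y)|\lesssim\eta t^{-d/2}$. Now apply \eqref{interp}.

\emph{Step 4: proof of \eqref{rel}.} In this step the exponents may depend on $A$. Let $\zeta=D_n^{-1}(z-y)/t$, so that $|\zeta|\lesssim t^{-1/2}$. Write $t=ks$, where $k$ is a fixed integer power of $\ell$, so large that $|\zeta|\le1/(2\lambda\sqrt s)$. Tilt the kernels at time $s$ by multiplying them by $\exp\{\zeta\cdot(z'-y')-s\zeta\cdot D_n\zeta/2\}$, where $y',z'$ are their arguments. Tilting respects composition, and the tilted $g_s$ is doubly stochastic.

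By \eqref{abs}, the tilted $p_s-g_s$ is at most $\eta's^{-d/2}$ in absolute value, and its absolute integral in either variable is at most $\eta'$, for some $\eta'\lesssim\sqrt{\tau/t}$. Expand the $k$--fold composition of $p_s=g_s+(p_s-g_s)$. In each term other than $g_t$, bound one factor $p_s-g_s$ by its supremum and integrate the others. The tilted $p_t-g_t$ is then at most
\[
s^{-d/2}\big((1+\eta')^k-1\big)\lesssim\sqrt{\tau/t}\;t^{-d/2}
\]
in absolute value, provided $C_A$ is so large that $s\ge\lambda\tau$ and $k\eta'\le1$. At $(y,z)$ the tilted $g_t$ equals $g_t(0)\gtrsim t^{-d/2}$. Taking the ratio proves \eqref{rel}.\qed

\section{The dyadic coupling}\label{dyadic}

We first turn a relative error of densities into a bound on displacement.

\begin{lemma}\label{transport}
Let $\nu$ be a Gaussian density with covariance at most $\sigma^2I$. Let $\mu$ be a probability density with $|\mu-\nu|\le\eta\nu$ on a Borel set $K$, where $\eta>0$. Then there are random vectors $Z\sim\mu$ and $Z'\sim\nu$ with
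\[
P(|Z-Z'|>2\ell\eta\sigma)\le e^{-\ell}+\delta,\qquad\delta=\mu(K^c)+\nu(K^c).
\]
\end{lemma}
\begin{proof}
Put $h=2\eta\sigma$. The Gaussian $L^1$ Poincar\'e inequality \cite{Pi} gives $\nu|f-\nu f|\le2\sigma\,\nu|\nabla f|$. For Lipschitz $f$ with values in $[0,1]$, it follows that
\[
\mu f=\nu f+(\mu-\nu)(f-\nu f)\le\nu(f+h|\nabla f|)+\delta .
\]
Let $F$ be a closed set and $F'$ its closed $\ell h$--neighborhood. Take $f=(1-\exp\{\dist(\cdot,F)/h-\ell\})_+$. Then $f=1-e^{-\ell}$ on $F$, and $f+h|\nabla f|\le1_{F'}$ almost everywhere. Thus $\mu(F)\le\nu(F')+e^{-\ell}+\delta$. By Strassen's theorem \cite[Theorem 11]{St}, this inequality for all closed $F$ is equivalent to the existence of the coupling.
\end{proof}

\begin{proof}[Proof of Proposition \ref{block}]
Fix $A$ with $\ell^A\ge\ell^2(\lambda_0+|D_n|^{1/2})$. Choose a dyadic $t_0\lesssim\tau$ such that \eqref{rel} holds for $t\ge t_0$ with right side at most $1/2$. First sample $Y_0$, and set $W^n_0=0$. We then sample $Y$ and $W^n$ together at time $n$, at time $n/2$, at times $n/4$ and $3n/4$, and so on, down to the multiples of $t_0$.

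Consider a midpoint step. Suppose that $Y_{u-t}=x_1$ and $Y_{u+t}=x_2$ are known, and fix points $y_i\in C_{x_i}$. Given the values sampled so far, $Y_u$ must be distributed as the label of the cell containing a vector $Z$ with density
\[
\mu(z)=p_t(y_1,z)\,p_t(z,y_2)/p_{2t}(y_1,y_2).
\]
Replacing $p$ by $g$ gives the Gaussian density $\nu$ with mean $\bar y=(y_1+y_2)/2$ and covariance $tD_n/2$. If $|y_1-y_2|\le\ell^A\sqrt t$, then \eqref{rel} gives $|\mu/\nu-1|\lesssim\sqrt{\tau/t}$ on $K=B(\bar y,\frac12\ell^A\sqrt t)$. In that case sample $(Z,Z')$ as in Lemma \ref{transport}. Otherwise sample them independently. Set
\[
W_u^n=\tfrac12(W^n_{u-t}+W^n_{u+t})+Z'-\bar y .
\]
The step \emph{succeeds} if the first case occurs and $|Z-Z'|$ obeys the bound of the lemma, which is $\tO(\sqrt\tau)$. Averaged over $x_1,x_2$, the quantity $\mu(K^c)$ is an unconditional probability that $Y$ moves far. So by Lemma \ref{tail} and the Gaussian tail, a step fails with probability at most $Ce^{-\ell}$. The first step is done in the same way, with $\mu=p_n(y,\cdot)$, $\nu=g_n(\cdot-y)$, $y\in C_{Y_0}$ and $W_n^n=Z'-y$.

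Given the past, each $Z'-\bar y$ has a fixed Gaussian law. These vectors are therefore independent, and by L\'evy's construction $W^n$ is a Brownian motion sampled at the multiples of $t_0$. If all steps succeed, each generation increases $\max_u|Y_u-Y_0-W_u^n|$ by $\tO(\sqrt\tau)$. There are $O(\log n)$ generations and at most $n$ steps. So, outside an event of probability $Cne^{-\ell}$,
\[
\max_{k\le n/t_0}|Y_{kt_0}-Y_0-W^n_{kt_0}|\lesssim\sqrt\tau .
\]

Complete $W^n$ and $\tX$ according to their conditional laws. By Lemma \ref{tail} and Gaussian bounds, the following holds outside an event of probability $n^{-2}$. The walk $\tX$ moves by $\tO(\sqrt\tau)$ during $[0,\sigma_0]$ and during each interval $[\sigma_{kt_0},\sigma_{(k+1)t_0}]$ with $k<n/t_0$. Moreover, $|W^n_s-W^n_{s'}|\lesssim(1+|s-s'|)^{1/2}$ for all $s,s'\le n$. If $s\le n$ lies in the $k$--th of these intervals, then $|s-kt_0|\le t_0+T$. If $s\le n\wedge\sigma_0$, then $s\le T$. In both cases $|\tX_s-x-W^n_s|\lesssim\sqrt{\tau+T}$.
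\end{proof}

\appendix
\section{The diluted lattice}\label{lattice}

Let $\xi$ keep each site of $\Z^d$ independently with probability $p\in(0,1)$. Put $\rho=p$ and $\gamma=-|B(0,1)|\log(1-p)$. The invariance principle for this model is again due to \cite{CFP}.

\begin{theorem}
For $\alpha\le d$, Theorem \ref{main} and Corollary \ref{kant} hold for the diluted lattice, with $\tau_t$ replaced by $e^{a(R_t+d)^\alpha}$ in the upper bounds and by $e^{a(R_t-2d)^\alpha}$ in the lower bounds. For $\alpha\le1$, and so for Mott hopping, they hold unchanged.
\end{theorem}
\begin{proof}
Now $\PP_0=\PP(\cdot\,|\,0\in\xi)$, and all our boxes have integer sides. With two exceptions, the proofs used only independence, invariance under $\Z^d$, the tails of the number of points in a unit box, and the exponentially small probability that a large box is empty. All of these persist.

The first exception is the bound on $\PP_0(0\notin V)$. Order the points lexicographically, and define the two half--balls by this order. Together they contain as many sites as $B(0,R)\setminus\{0\}$. Hence $\PP_0(0\notin V)\lesssim e^{-\gamma(R-d)^d}$. For the upper bounds take $R=R_n+d$, so that this probability is $\tO(\tau/n)$. Since $\alpha\le d$, the ratio $\tau/n$ is decreasing for large $n$ and is at most $n^{-c}$. This is what the summation leading to \eqref{Dn} requires.

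The second exception is the density of traps. For the lower bounds take $R=\lfloor R_n\rfloor-d$, and in Section \ref{pflower} replace the small ball by the site $Re_1$. Then $\pi\ge ce^{-\gamma(R+d)^d}\ge c\tau/n$. We still have $D_n\to D$, because $q_n$ does not depend on $R$. The mean fraction of time spent outside $V$ is $\tO(e^{-\gamma(R-d)^d})$, which is summable over dyadic $n$. Finally, $R_t-R_n\le1$ for the value of $n$ chosen at the end of Section \ref{pflower}, so $R\ge R_t-2d$. For $\alpha\le1$ a bounded shift of $R_t$ changes $\tau_t$ by a bounded factor.
\end{proof}

\end{document}
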